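\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\s{{\mathfrak s}}
\def\ssl{{\mathfrak{sl}}}
\def\U{{\bf U}}
\def\Cl{{\mathcal C}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\tr{{\rm tr}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}

\begin{document}

\title{Closures of Affine $G_2$ Braid Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the 7-dimensional representation of $U_q\g(G_2)$ and let $V_\la$ be any simple representation. We show that the Zariski closure of the affine braid group in $\End(V_\la\otimes V^{\otimes n})$ induces the full special linear group on every multiplicity space, and we find all relations between these groups. With explicit exceptions, the same holds in the fusion categories of type $G_2$ at every level $k\geq 2$, where it gives density in the projective unitary groups.
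\end{abstract}
\maketitle

Let $V$ be the 7-dimensional representation of $\U=U_q\g(G_2)$. Lehrer and Zhang \cite{LZ} and Morrison \cite{Ms} proved that the $R$-matrices generate $\End_\U(V^{\otimes n})$ for generic $q$. Martirosyan and Wenzl \cite{MW1} extended this to $\End_\U(V_\la\otimes V^{\otimes n})$ for any simple module $V_\la$, with the affine braid group $AB_n$ in place of the braid group $B_n$. For $\la=0$ they have since obtained the same statement in the fusion categories at roots of unity \cite{MW3}, building on \cite{MW2}. These theorems describe the linear span of the braids. They say that the modules
$$W_\nu^{(n)}=\Hom(V_\nu,V_\la\otimes V^{\otimes n})$$
are simple and inequivalent, and they leave open which group the braids generate. For Hecke and $BMW$ algebras the closure of that group was studied in \cite{FLW}, \cite{LRW}, \cite{Ma} and \cite{Ku}. For $G_2$ the closest result we know is due to Rowell \cite{Ro}, who showed that the image of $B_3$ is infinite in the fusion categories, apart from degenerate ones.

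Our main result, Theorem \ref{main}, replaces the linear span by the Zariski closure. If $q$ is not a root of unity, the commutator subgroup of the closure of $AB_n$ is $\prod_\nu SL(W_\nu^{(n)})$ for all $\la$ and $n$, where the factors for certain explicit pairs of weights, called twins, are identified. We prove the same in the fusion category of any level $k\geq 2$, leaving out an explicit list of modules which is empty if $k$ is odd or $n>k$. It follows that for $n>k$ the unitary representations of $AB_n$ have dense image in $\prod_\nu PU(W_\nu^{(n)})$, for every $\la$. For $\la=0$ this holds for all $n$, with the single exception $(k,n)=(4,3)$. Along the way we decide exactly when the theorem of \cite{MW1} remains true at level $k$. For $\la=a\La_1+b\La_2$ it fails if and only if $4a+6b=3k+2$ and both weights $\la\pm n\La_1$ lie in the Weyl alcove (Theorem \ref{surj}).

To prove simplicity we follow \cite{MW1} in reducing to $AB_2$ by means of paths and Jucys-Murphy elements. The idea of enlarging special linear groups one strand at a time comes from \cite{FLW}, \cite{Ma} and \cite{Ku}, and the use of the classification of finite linear groups to rule out finite images comes from \cite{RT} and \cite{Ro}. What makes the method work for $G_2$ is that the quotients of the four eigenvalues of the braiding are distinct, up to one coincidence at level 2. This produces transvections, and it excludes invariant bilinear forms in dimension greater than two.

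The first section collects what we need about quantum groups and primitive linear groups. In the second section we analyze the representations of $AB_2$ and settle surjectivity. The third section determines the closures and ends with a discussion of the cases which are not covered.

\section{Quantum groups and linear groups}

\subsection{The categories}
We write $(a,b)$ for the weight $a\La_1+b\La_2$, and we regard $a$, $b$ and $h=a+2b$ as linear functions. Short roots have square length 2 for the form $\langle\ ,\ \rangle$. In cyclic order they are
\begin{equation}\label{roots}
\al=(2,-1),\quad \La_1=(1,0),\quad (-1,1),\quad (-2,1),\quad (-1,0),\quad (1,-1).
\end{equation}
Fix $k\in\{2,3,\dots,\infty\}$, and put $\ell=3(k+4)$ and $Q=q^2$. If $k=\infty$, then $q\in\C^\times$ is not a root of unity and we work with finite dimensional $\U$-modules of type 1. If $k<\infty$, then $q$ is a primitive $2\ell$-th root of unity and we work in the semisimple quotient of the category of tilting modules. For integers $r,s$ we write $r\equiv s$ if $Q^r=Q^s$. This implies that $r$ and $s$ agree modulo 3.

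The following facts are standard; see \cite{AP}, \cite{Sa}, \cite[Section 1]{MW3} and \cite[Section 4.1]{Ro}. In both cases we have a semisimple ribbon category, whose simple objects $V_\mu$ have nonzero quantum dimensions and are labeled by
$$P_k=\{\mu:\ a(\mu)\geq 0,\ b(\mu)\geq 0,\ h(\mu)\leq k\}.$$
The twist of $V_\mu$ is $q^{\langle\mu+2\rho,\mu\rangle}$. For $V=V_{\La_1}$ we have $V_\mu\otimes V=\bigoplus_{\mu\to\nu}V_\nu$. Here $\mu\to\nu$ means that $\mu,\nu\in P_k$ and that either $\nu-\mu$ is a short root, or $\nu=\mu$ and $a(\mu)\geq 1$. In the last case we say that $\mu$ has a {\it loop}. The braiding acts on the summands $V_{2\La_1}$, $V_{\La_2}$, $V$, $\bf 1$ of $V^{\otimes 2}$ by the distinct scalars
\begin{equation}\label{Sigma}
Q,\qquad -1,\qquad -Q^{-3},\qquad Q^{-6}.
\end{equation}

\subsection{Path representations}
The group $AB_n$ is generated by the usual generators $\sigma_1,\dots,\sigma_{n-1}$ of $B_n$ and an element $\tau$ which satisfies $(\sigma_1\tau)^2=(\tau\sigma_1)^2$ and commutes with the other $\sigma_m$. Fix $\la\in P_k$. We map $AB_n$ into
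$$\Cl_n=\End(V_\la\otimes V^{\otimes n})=\bigoplus_\nu\End(W_\nu^{(n)})$$
by sending the $\sigma_m$ to the braidings and $\tau$ to $Q^5$ times the double braiding of $V_\la\otimes V$. The factor $Q^5$ only serves to simplify formulas.

The module $W_\nu^{(n)}$ has a basis $(v_t)$ labeled by the paths $t:\la=t(0)\to\dots\to t(n)=\nu$. As an $AB_{n-1}$-module,
\begin{equation}\label{res}
W_\nu^{(n)}=\bigoplus_{\mu\in N(\nu)}W_\mu^{(n-1)},\qquad N(\nu)=\{\mu:\ \mu\to\nu,\ W_\mu^{(n-1)}\neq0\}.
\end{equation}
Put $x_\xi(\mu)=\langle\mu+\rho,\xi\rangle$ for a root $\xi$, and $x_0(\mu)=-1$. Define $T_1=\tau$ and $T_{m+1}=\sigma_mT_m\sigma_m$. The formula for the twist gives
\begin{equation}\label{JM}
T_mv_t=Q^{x_\om(t(m-1))}v_t,\qquad \om=t(m)-t(m-1).
\end{equation}

\subsection{Representations of $AB_2$}\label{AB2}
A {\it block} is a nonzero $AB_2$-module $W(\de,\nu)=\Hom(V_\nu,V_\de\otimes V^{\otimes 2})$. The paths which agree with a given path $t$ away from the $m$-th vertex span a copy of $W(t(m-1),t(m+1))$ for the operators $T_m$ and $\sigma_m$. In $AB_2$ we write $\sigma=\sigma_1$ and $T=\tau$. The central element $z=(\sigma T)^2=T_1T_2$ is a scalar on each block.

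By \eqref{Sigma}, the eigenvalue $-Q^{-3}$ of $\sigma$ occurs on $W(\de,\nu)$ exactly if $\de\to\nu$, and $Q^{-6}$ occurs exactly if $\de=\nu$. Both have multiplicity at most one. On $W(\de,\de)$, let $E$ be the eigenprojection for $Q^{-6}$ and let $\pi_\mu$ be the projection onto the path through $\mu$. Taking a partial quantum trace gives
\begin{equation}\label{cap}
\tr(E\pi_\mu)=\frac{\dim_qV_\mu}{\dim_qV_\de\,\dim_qV}\neq0.
\end{equation}

\begin{lemma}\label{quad}
Let $X$ be a finite dimensional simple $AB_2$-module on which $\sigma$ is diagonalizable with at most two eigenvalues. Then $\dim X\leq 2$. If $\dim X=1$, then $T_2/T_1=\sigma^2$. If $\dim X=2$, then $\sigma$ has two eigenvalues, $\tr(\sigma T)=0$ and $\det\sigma\det T=-z$.
\end{lemma}

\begin{proof}
If $\sigma$ or $\sigma T$ is a scalar, then $\dim X=1$. Otherwise a multiple of $\sigma T$ and a linear combination of $\sigma$ and $1$ are involutions which make $X$ a simple module of the infinite dihedral group. So $\dim X=2$, and $\sigma T$ has the eigenvalues $\pm\sqrt z$.
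\end{proof}

\subsection{Primitive linear groups}
An irreducible group $\Gamma\subset GL(W)$ is {\it primitive} if $W$ is not a direct sum of two or more nonzero subspaces permuted by $\Gamma$. Let $\Gamma$ be primitive, and let $\h$ be the Lie algebra of its Zariski closure. By Clifford's theorem, $W$ is a direct sum of isomorphic simple $\h$-modules.

\begin{lemma}\label{rankone}
If $\h$ contains a nilpotent element of rank one, then either $\h\supset\ssl(W)$, or $\dim W>2$ and $W\cong W^*\otimes\chi$ for a character $\chi$ of $\Gamma$.
\end{lemma}

\begin{proof}
The number of simple summands of $W$ divides the rank of any element of $\h$, so $\h$ acts irreducibly. An irreducible semisimple subalgebra of $\End(W)$ which is normalized by a transvection is $\ssl(W)$ or $\mathfrak{sp}(W)$, see \cite[Theorem 1.4]{Ka}. We apply this to $[\h,\h]$. In the second case $\Gamma$ preserves the symplectic form up to scalars.
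\end{proof}

The finite primitive groups of degree at most 7 were classified by Blichfeldt \cite{Bl}, Brauer \cite{Br}, Lindsey \cite{Li} and Wales \cite{Wa}; the lists are collected in \cite[Section 8.5]{Fe}. We use only the following consequence. The element orders of the almost simple groups in the lists are in \cite{At}.

\begin{theorem}\label{finite}
Let $\Gamma\subset GL_d(\C)$, $d\leq7$, be primitive with finite image in $PGL_d(\C)$. If $d=4$ or $6$, assume that $\Gamma$ normalizes no subalgebra $\ssl_2\oplus\ssl_{d/2}$ belonging to a decomposition $\C^d=\C^2\otimes\C^{d/2}$. Then the projective order of an element of $\Gamma$ is at most $18$. It is at most $12$ if $d\leq 4$, and at most $5$ if $d=2$.
\end{theorem}

\begin{proposition}\label{criterion}
Let $\Gamma\subset GL(W)$ be primitive, with $2\leq\dim W\leq7$. Let $g\in\Gamma$ be diagonalizable, with projective order exceeding the bound in Theorem \ref{finite}. Assume that $g$ has an eigenvalue $s$ of multiplicity one such that, for each eigenvalue $s'\neq s$, no other ordered pair of eigenvalues has the quotient $s/s'$. Then $\h$ contains a nilpotent element of rank one.
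\end{proposition}

\begin{proof}
Let $P$ and $P'$ be the eigenprojections for $s$ and $s'$. The spaces $P\,\End(W)P'$ and $P'\End(W)P$ are full eigenspaces for conjugation by $g$, and their nonzero elements are nilpotent of rank one. So a subspace of $\End(W)$ which is normalized by $g$ either contains such an element or commutes with $P$. The algebra $\ssl_2\oplus\ssl_{d/2}$ does neither. Hence the projective image of $\Gamma$ is infinite, by Theorem \ref{finite}. If $\h$ commuted with $P$, it would have a one-dimensional submodule, and so it would consist of scalars. Then the projective image would be finite.
\end{proof}

\section{The centralizer algebras}

\subsection{Resonant weights}
We call $\mu=(a,b)\in P_k$ {\it resonant} if $2x_{\La_1}(\mu)=\ell$, that is, if $4a+6b=3k+2$. This forces $k$ to be finite and even, and $a\geq2$.

\begin{lemma}\label{arith}
Let $\mu\in P_k$, and let $\om\neq\om'$ be short roots.

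(a) We have $x_\xi(\mu)\not\equiv0$ for every root $\xi$. If $\xi$ is long, then $3\mid x_\xi(\mu)$. Moreover, $3\mid x_\om(\mu)$ if and only if $3\mid a(\mu)+1$.

(b) If $x_\om(\mu)\equiv\pm r$ with $1\leq r\leq 3$, then $\om=\pm\al$ with the same sign, and $a(\mu)=r-1$.

(c) We have $x_\om(\mu)\equiv x_{\om'}(\mu)$ if and only if $\mu$ is resonant and $\{\om,\om'\}=\{\pm\La_1\}$.

In particular, two steps starting at $\mu$ give different eigenvalues in \eqref{JM}, except in the case described in (c).
\end{lemma}

\begin{proof}
The values of $x_\xi(\mu)$ on the positive short roots are $a+1$, $a+3b+4$ and $2a+3b+5\leq\ell-7$. On the positive long roots they are $3b+3$, $3a+3b+6$ and $3h+9\leq \ell-3$. This gives (a) and (b). For (c), note that $\om-\om'$ is a root unless $\om'=-\om$, and that $a+3b+4<\ell/2$. Finally, by (b), $x_\om(\mu)\equiv-1$ is impossible if $\mu$ has a loop.
\end{proof}

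\subsection{New and inner modules}
Let $\|\xi\|$ be the least number of short roots with sum $\xi$. Explicitly, $\|(a,b)\|=\max(|b|,|a+b|,|h|)$, and the spheres of this norm are hexagons. A {\it side} is a pair $\be_1,\be_2$ of neighboring roots in \eqref{roots}, ordered so that the short root $\om=\be_1-\be_2$ is positive. The opposite side $-\be_2,-\be_1$ is the only other side with the same $\om$. Every weight can be written as
\begin{equation}\label{side}
\nu=\la+i\be_1+j\be_2,\qquad i,j\geq0,
\end{equation}
for some side, and then $\|\nu-\la\|=i+j$.

\begin{lemma}\label{geo}
Let $\nu$ be as in \eqref{side}.

(a) Let $\nu\in P_k$. A sequence of $i$ steps $\be_1$ and $j$ steps $\be_2$ starting at $\la$ is a path if and only if $x_\om$ is positive at all its vertices. In particular, the sequence with all steps $\be_1$ first is a path, called the standard path. All its vertices other than $\la$ and $\nu$ have loops.

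(b) If $\nu+\be_1$ and $\nu+\be_2$ are in $P_k$, then so is $\nu$.

(c) For $\nu\in P_k$ we have $W_\nu^{(n)}\neq0$ if and only if $\|\nu-\la\|\leq n$, except that $W_\la^{(1)}=0$ if $a(\la)=0$.
\end{lemma}

\begin{proof}
By \eqref{roots}, the functions $b$ and $h$ are monotone along any sequence as in (a), and $a$ is strictly monotone unless $\om=\al$. If $\om=\al$, then $x_\om=a+1$, $a(\be_1)=1$ and $a(\be_2)=-1$. This proves (a). For (b), let $f\geq0$ be one of the three affine inequalities defining $P_k$. If $f$ decreases along $\be_r$, then $f(\nu)>f(\nu+\be_r)\geq0$. If it decreases along neither root, then $f(\nu)\geq f(\la)\geq 0$. For (c), note that every nonzero step has a loop at one of its ends. So we can insert loops into the standard path or, if $\nu=\la$, into a path going to a neighbor and back.
\end{proof}

For $n\geq 2$ we call $W_\nu^{(n)}$ {\it new} if $\|\nu-\la\|=n$, as in \cite{MW1}, and {\it inner} if $\|\nu-\la\|<n$. The same words apply to blocks.

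\subsection{Blocks}
We write $[\ga,\ga']$ for the path of length two with steps $\ga$ and $\ga'$. Suppose that $\be=\nu-\de$ is a short root. Write $\be=\ga+\ga'$ with short roots $\ga,\ga'$, and put $u=x_\ga(\de)$, $v=x_{\ga'}(\de)$. As $\ga-\ga'$ is a long root, $3\mid u-v$. The possible paths from $\de$ to $\nu$, with the exponents of $Q$ in \eqref{JM}, are
\begin{equation}\label{four}
\begin{array}{c|cccc}
 &[\ga,\ga']&[\ga',\ga]&[\be,0]&[0,\be]\\ \hline
T_1&u&v&u+v&-1\\
T_2&v-1&u-1&-1&u+v
\end{array}
\end{equation}
Some of them are missing near the walls. For $k=\infty$ the next result is contained in \cite{MW1}.

\begin{proposition}\label{simple}
Every block $W(\de,\nu)$ is a simple $AB_2$-module.
\end{proposition}

\begin{proof}
Suppose that it is not.

{\it Case 1:} $\|\nu-\de\|=2$. Then $\nu-\de=\be_1+\be_2$ for a side, and both paths exist. On them $T_2/T_1=Q^{1\pm x_\om(\de)}$. On a one-dimensional composition factor this is $\sigma^2\in\{Q^2,1\}$. So $x_\om(\de)=1$ by Lemma \ref{arith}(b), and $[\be_2,\be_1]$ is not a path.

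{\it Case 2:} $\nu-\de=\be$ is a short root. There is a composition factor $X$ on which $\sigma$ has no eigenvalues other than $Q$ and $-1$. We apply Lemma \ref{quad} and \eqref{four}.

If $\dim X=1$, then $T_2/T_1\in\{Q^2,1\}$ on one of the paths. For $[\ga,\ga']$, reduction modulo 3 shows that $v-u-1\equiv2$. Then $x_{\ga'-\ga}(\de+\ga)=v-u-3\equiv0$, contrary to Lemma \ref{arith}(a). The path $[\ga',\ga]$ is symmetric. For $[\be,0]$ we get $x_\be(\nu)\equiv\pm1$, and for $[0,\be]$ we get $x_\be(\de)\equiv\pm1$. By Lemma \ref{arith}(b), the loop in the path does not exist.

If $\dim X=2$, then $\det T=z/Q=Q^{u+v-2}$ on $X$. Up to interchanging $\ga$ and $\ga'$, the sum of the $T_1$-exponents of two paths is $u+v$, $u+v-1$, $2u+v$ or $u-1$. The first two values are impossible. The third uses $[\ga,\ga']$ and gives $x_\ga(\de+\ga)=u+2\equiv0$. The fourth uses $[0,\be]$ and gives $v\equiv1$, so that $\de$ has no loop. Both are contradictions.

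{\it Case 3:} $\nu=\de$. As $E$ has rank one, it vanishes on some composition factor $X$. If the eigenvalue of $T$ on the path through $\mu$ is simple, then $\pi_\mu$ is a polynomial in $T$. By \eqref{cap} it is a multiple of $\pi_\mu E\pi_\mu$, so it vanishes on $X$. By Lemma \ref{arith}, the only possible multiple eigenvalue of $T$ is $Q^{\ell/2}=-1$. So $T=-1$ and $\sigma^2=z=Q^{-2}$ on $X$. This contradicts \eqref{Sigma}, as $\ell\geq18$.
\end{proof}

\begin{lemma}\label{table}
Put $\kappa=(0,k/2)$ if $k$ is even. The blocks $W(\de,\nu)$ of dimension at most two, with the eigenvalues of $\sigma$ listed with multiplicity, are as follows.
$$\begin{array}{ll|l}
&\nu-\de\ \text{twice a short root}&Q\\
&\nu-\de=\pm\La_2,\ a(\de)=0&-1\\
&\nu-\de\ \text{a long root, all other cases}&Q,\ -1\\
&\de=\nu=0&Q^{-6}\\
&\{\de,\nu\}=\{0,\La_1\}&-Q^{-3}\\
{\rm (I)}&\de\to\nu,\ \{a(\de),a(\nu)\}=\{0,1\},\ \de,\nu\neq0&Q,\ -Q^{-3}\\
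{\rm (II)}&\{\de,\nu\}=\{\kappa,\kappa+\al\}&-1,\ -Q^{-3}\\
{\rm (III)}&\de=\nu=\kappa&Q,\ Q^{-6}
\end{array}$$
Every other block has dimension at most $7$, and $\sigma$ has at least three eigenvalues on it, one of which is $Q$. If $k=2$, such a block has dimension at most $4$, and $Q$ has multiplicity one.
\end{lemma}

\begin{proof}
The first three lines follow from Lemmas \ref{geo}(a) and \ref{quad}. Suppose next that $\{\de,\nu\}=\{\mu,\mu+\be\}$ with $\mu=(a,b)$ and $\be$ a short root with $a(\be)>0$. Then $\mu+\be$ is the middle vertex of a path, and so is $\mu$ if $a\geq1$. The other middle vertices are
$$\begin{array}{lll}
\be=(1,0):&\mu+\al\ \text{ if } b\geq1,&\mu+(-1,1)\ \text{ if }a\geq1;\\
\be=(1,-1):&\mu+\al,&\mu+(-1,0)\ \text{ if }a\geq1;\\
\be=\al:&\mu+(1,-1),&\mu+(1,0)\ \text{ if }h(\mu)<k.
\end{array}$$
Now let $\de=\nu=(a,b)$. If $a=0$, the first step can be $(1,0)$ if $h<k$, and $\al$ or $(1,-1)$ if $b\geq1$. If $a\geq1$, all seven steps occur, except that $\al$ and $(1,-1)$ are missing if $b=0$, that $(1,0)$ and $(-1,1)$ are missing if $h=k$, and that $-\al$ is missing if $a=1$. Let $w$ count how many of the equations $b=0$, $h=k$ hold, and put $e=1$ if $a=1$ and $e=0$ otherwise. Then $w+e\leq2$, and the dimension is $7-2w-e\geq3$. This gives all the dimensions.

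In types I, II and III one eigenvalue is known from Section \ref{AB2}, and the other follows from $\det\sigma=-z/\det T$. In type I we have $z=Q^{x-1}$ and $\det T=Q^{x+1}$, where $x=x_{\nu-\de}(\de)$. In types II and III with $\de=\kappa$, the eigenvalues of $T$ are $Q$ and $-Q^2$, and $z$ is $1$ and $Q^{-2}$ respectively. In type II with $\nu=\kappa$ they are $Q^{-1}$ and $-1$, and $z=Q^{-4}$.

On a larger block $\sigma$ has at least three eigenvalues, by Lemma \ref{quad}. So $Q$ is one of them, except perhaps if $\de=\nu$ and $a\geq1$. In that case let $f$ be its multiplicity. The exponents of the seven steps add up to $-1$, and the three groups of missing steps contribute $-3$, $\ell-3$ and $-2$. So $\det T=Q^{3w+2e-1}$, and $(\sigma T)^2=Q^{-2}$ gives
$$Q^{2f-18}=(\det\sigma)^2=Q^{-12-2w-2e}.$$
As $\ell\geq18$, we get $f=3-w-e\geq1$. Finally, $P_2$ has four elements, and for $k=2$ the only block of dimension four is $W(\La_1,\La_1)$, where $f=1$.
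\end{proof}

\subsection{Surjectivity}
For $k=\infty$ the following theorem is \cite[Theorem 2.7]{MW1}, and for $\la=0$ it is proved in \cite{MW3}.

\begin{theorem}\label{surj}
Let $n\geq1$. Every nonzero $W_\nu^{(n)}$ is a simple $AB_n$-module. Two of them with $\nu\neq\nu'$ are isomorphic if and only if $\la$ is resonant and $\{\nu,\nu'\}=\{\la\pm n\La_1\}$. Hence $AB_n$ generates $\Cl_n$, unless $\la$ is resonant and $\la\pm n\La_1$ are both in $P_k$. In that case it generates a subalgebra of codimension one.
\end{theorem}

\begin{proof}
We use induction on $n$. The case $n=1$ is Lemma \ref{arith}.

{\it Simplicity.} By Proposition \ref{simple} we may assume $n\geq3$. The elements of $N(\nu)$ have distance at most 2 from each other, so the summands in \eqref{res} are simple and inequivalent. A submodule is therefore a sum of some of them. Say that $\de$ {\it links} $\mu,\mu'\in N(\nu)$ if $W_\de^{(n-2)}\neq0$, $\de\to\mu$ and $\de\to\mu'$. As $W(\de,\nu)$ is simple, a submodule then contains both summands or neither. So it suffices to show that $N(\nu)$ is connected by links. By Lemma \ref{geo}(c) there are four cases.

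If $W_\nu^{(n-2)}\neq0$, then $\nu$ links all of $N(\nu)$. If $n=3$, $\nu=\la$ and $a(\la)=0$, then $\la+\al$ links all of $N(\nu)$, unless $\la=0$ and $N(\nu)$ is a single point. If $\|\nu-\la\|=n$ and $N(\nu)$ is not a single point, then $N(\nu)=\{\nu-\be_1,\nu-\be_2\}$. These weights are linked by $\nu-\be_1-\be_2$, by Lemma \ref{geo}(b).

Finally let $\|\nu-\la\|=n-1$. Let $\de_0$ be the vertex before $\nu$ on the standard path. It has a loop, so $\de_0\in N(\nu)$. There are at most two $\de$ with $\de\to\nu$ and $\|\de-\la\|=n-2$, and each of them satisfies $\de\to\de_0$. Let $\mu\in N(\nu)$. If $\mu=\nu$ or $\|\mu-\la\|=n-2$, then $\de_0$ links $\mu$ and $\de_0$. Otherwise $\mu$ and $\nu$ are consecutive points on the hexagon of radius $n-1$. Lemma \ref{geo}(b) then gives a $\de$ as above with $\de\to\mu$, and it links $\mu$ and $\de_0$.

{\it Isomorphisms.} Let $n\geq2$ and $W_\nu^{(n)}\cong W_{\nu'}^{(n)}$ with $\nu\neq\nu'$. Every $\mu\in N(\nu)$ has a partner $\mu'\in N(\nu')$ such that the two summands in \eqref{res} are isomorphic and $T_n$ acts on them by the same scalar. By induction and Lemma \ref{arith}, one of the following holds:

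(i) $\mu=\mu'$ is resonant and $\{\nu,\nu'\}=\{\mu\pm\La_1\}$;

(ii) $\la$ is resonant and $\{\mu,\mu'\}=\{\la\pm(n-1)\La_1\}$.

\noindent The same is true with $\nu$ and $\nu'$ interchanged.

Suppose that (i) occurs. Then $\nu$ and $\nu'$ have loops. Choose $\de\to\mu$ with $W_\de^{(n-2)}\neq0$. By \eqref{roots} we have $\de\to\nu$ or $\de\to\nu'$, say the former. So $\nu\in N(\nu)$, and this element must be of type (ii). Only loops give the eigenvalue $Q^{-1}$, so its partner is $\nu'$. It follows that $n=2$ and $\mu=\la$. But then $\la+(-1,1)\in N(\la+\La_1)$ is of neither type.

So only (ii) occurs, and we may assume that $\mu=\la+(n-1)\La_1$ is in $N(\nu)$. There is no second element, for otherwise $n=2$ and $\nu=\la\in N(\nu)$. Thus $W(\mu-\La_1,\nu)$ is one-dimensional. As $a(\mu-\La_1)\geq2$, Lemma \ref{table} gives $\nu=\la+n\La_1$. Then $W_{\nu'}^{(n)}$ is one-dimensional with $\sigma_{n-1}=Q$, and the same lemma gives $\nu'=\la-n\La_1$. Conversely, for resonant $\la$ we have $\tau=-1$ and $\sigma_m=Q$ on both of these one-dimensional modules. The last two assertions follow from the Jacobson density theorem.
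\end{proof}

The exception does occur, for instance for $k=6$, $\la=5\La_1$ and $n=1$.

\section{Zariski closures}

From now on $n\geq2$.

\subsection{Eigenvalues}
For $W=W_\nu^{(n)}$ let $S(W)$ be the set of eigenvalues of $\sigma_m$. It does not depend on $m$, and it is the union of the corresponding sets for the blocks which occur at position $m$. If $\dim W\geq2$, then $|S(W)|\geq2$ by Theorem \ref{surj}.

\begin{lemma}\label{spec}
(a) $W$ is new if and only if $S(W)\subset\{Q,-1\}$.

(b) If $|S(W)|\geq2$ and $Q^{-6}\in S(W)$, then $Q\in S(W)$.

(c) Let $W$ be inner and $n\geq3$. Then $|S(W)|\geq3$, with two exceptions, both of which have $n=3$ and $a(\la)=a(\nu)=0$. If $\nu=\la=0$, then $\dim W=1$. If $\nu=\la\pm\La_2$, then $S(W)=\{Q,-Q^{-3}\}$ and $-Q^{-3}$ has multiplicity one.
\end{lemma}

\begin{proof}
For $n=2$, parts (a) and (b) follow from Lemma \ref{table}. Let $n\geq3$. A new module contains only new blocks. An inner module has a path with a loop, so $-Q^{-3}\in S(W)$. This proves (a). If $Q^{-6}\in S(W)$, then $W(\la,\la)$ occurs at position 1, and some $W(\de,\de)$ with $\la\to\de$ occurs at position 2. One of $\la$, $\de$ is nonzero, so $Q\in S(W)$.

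For (c), if $W_\nu^{(n-2)}\neq0$, then $S(W)$ contains $-Q^{-3}$, $Q^{-6}$ and hence $Q$. If $n=3$, $\nu=\la\neq0$ and $a(\la)=0$, the blocks $W(\la,\la+(1,-1))$ and $W(\la,\la+\al)$ give three eigenvalues. The case $n=3$, $\nu=\la=0$ is clear. There remains $\|\nu-\la\|=n-1$. If the standard path has a step with loops at both ends, inserting one of them gives a block of dimension at least 3. By Lemma \ref{geo}(a) there is such a step unless $n=3$ and $a(\la)=a(\nu)=0$. Then $\nu-\la=\be_1+\be_2=\pm\La_2$. The set $N(\nu)$ consists of $\la+\be_1$ and, if $\nu\neq0$, of $\la+2\be_1$. Lemma \ref{table} now gives the claim.
\end{proof}

\begin{lemma}\label{ratios}
(a) The twelve quotients $s/s'$ of two different numbers in \eqref{Sigma} are distinct. The only exception is that for $k=2$ the sets $\{-1,-Q^{-3}\}$ and $\{Q^{-6},-1\}$ give the same two quotients.

(b) Let $S=S(W)$ and $S'=S(W')$ have at least two elements, and let $c\in\C^\times$. If $S'=cS$, then $c=1$. If $S'=cS^{-1}$, then $S=S'=\{s,s'\}$ and $c=ss'$.
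\end{lemma}

\begin{proof}
The quotients are $Q^{\pm3}$, $Q^{\pm7}$, $-Q^{\pm1}$, $-Q^{\pm3}$, $-Q^{\pm4}$ and $-Q^{\pm6}$. As $\ell\geq18$, two with the same sign are different. A coincidence between two with different signs requires $\ell/2=r+r'$ with $r\in\{3,7\}$ and $r'\in\{1,3,4,6\}$. The only such sum which is at least 9 and divisible by 3 is $3+6$. This proves (a).

For (b), suppose first that $Q\in S$, and let $s\in S$, $s\neq Q$. The pairs $(cQ,cs)$ and $(c/s,c/Q)$ have the same quotient as $(Q,s)$. So (a) gives $c=1$ in the first case. In the second case it gives $c=Qs$ for every such $s$, and the claim follows. The case $Q\in S'$ is symmetric. Otherwise $S=S'=\{-1,-Q^{-3}\}$ by Lemma \ref{spec}(b), and the claim holds because $Q^6\neq1$.
\end{proof}

\subsection{Twisting by characters}
A character $\chi$ of $AB_n$ is given by the two numbers $\chi(\sigma_1)$ and $\chi(\tau)$.

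\begin{lemma}\label{innertwist}
If $W(\la,\mu)$ is an inner block, $\chi(\sigma)=1$ and $W(\la,\mu')\cong W(\la,\mu)\otimes\chi$, then $\chi=1$.
\end{lemma}

\begin{proof}
Suppose that $c=\chi(\tau)\neq1$. The eigenvalues of $\sigma$ show that $\|\mu'-\la\|=\|\mu-\la\|$. If $\mu=\mu'$, the value of $z$ gives $c=-1$. Since all eigenvalues of $T$ are powers of $Q$, the numbers $\ell$ and $k$ are then finite and even.

{\it Case 1:} $\mu=\mu'=\la=(a,b)$. The eigenvalues of $T$ form pairs with sum zero, and the exponents in a pair agree modulo 3. So the dimension is even. By the proof of Lemma \ref{table}, either $\la=\kappa$ or $a=1$. For $\la=\kappa$ the eigenvalues are $Q$ and $-Q^2$, which do not form a pair. If $a=1$, then $h(\la)$ is odd, hence less than $k$. The exponents are $-1$, $2$, $3b+5$, $\pm(3b+7)$ and, if $b\geq1$, also $-3b-5$. Thus $Q^{3b+7}$ can only be paired with $Q^{-3b-5}$. Their inverses then add up to zero as well, and $\tr\,T=0$ gives $Q^{-1}+Q^2=0$. This is false.

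{\it Case 2:} $\mu=\la+\be$ and $\mu'=\la+\be'$ with short roots $\be,\be'$. The isomorphism matches the paths of the two blocks so that the eigenvalues of $T_1$ and $T_2$ are multiplied by $c$. It preserves $T_2/T_1=Q^D$. As $c\neq1$, it cannot match $[0,\be]$ with $[0,\be']$, or $[\be,0]$ with $[\be',0]$. Put $x=x_\be(\la)$ and $x'=x_{\be'}(\la)$. By \eqref{four}, $D=1+x$ for $[0,\be]$ and $D=-1-x$ for $[\be,0]$, while $D$ is $-1$ modulo 3 for paths without a loop. We use Lemma \ref{arith}(a) repeatedly.

If $3\mid x$, then $3\mid x'$ and $\la$ has a loop. The paths $[0,\be]$ and $[0,\be']$ are the only ones with $D=1$ modulo 3, so they are matched. Hence 3 divides neither $x$ nor $x'$. If $x=1$ modulo 3, then $3\mid x_\be(\mu)$, so $[\be,0]$ exists. It has $D=1$ modulo 3 and can only be matched with $[\be',0]$. By symmetry we conclude that $x=x'=-1$ modulo 3.

The paths with a loop are now those with $3\mid D$, and there is at least one. So $[0,\be]$ is matched with $[\be',0]$, or $[\be,0]$ with $[0,\be']$. In both cases $x+x'\equiv-2$, the weight $\la$ has a loop, and so does one of $\mu,\mu'$. Suppose that $\be\neq\be'$. As $3\mid x-x'$ and $3\nmid a(\la)+1$, the difference $\be-\be'$ is not a multiple of a short root. So it is a long root, and $\be+\be'$ is a short root. Lemma \ref{arith}(b) gives $\be+\be'=-\al$ and $a(\la)=1$. Then $a(\mu)=a(\mu')=0$, a contradiction.

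So $\be=\be'$ and $c=-1$. The two paths with a loop are interchanged, which gives $Q^{u+v+1}=-1$. By Lemma \ref{table} there is a third path. It must be interchanged with the fourth, which gives $Q^{u-v}=-1$. Hence $2u+1\equiv0$. This is impossible for even $\ell$.
\end{proof}

\begin{definition}\label{regular}
Let $\be_1,\be_2$ be a side, and let $i,j\geq1$ with $i+j=n$. If both weights
$$\nu=\la+i\be_1+j\be_2\qquad\text{and}\qquad\la-i\be_2-j\be_1=\nu-n(\be_1+\be_2)$$
are in $P_k$, we call them {\it twins}. A nonzero module $W=W_\nu^{(n)}$ is {\it regular} unless

(E1) $\la$ is resonant and $\nu=\la+i\be_1+j\be_2$ with $i,j\geq1$, $i+j=n$ and $\be_1-\be_2=\La_1$, or

(E2) $k=4$ and $S(W)=\{Q,-Q^{-3}\}$.
\end{definition}

By Lemmas \ref{table} and \ref{spec}, case (E2) consists of the blocks of type I and the modules $W^{(3)}_{\la\pm\La_2}$ with $a(\la)=0$. The set $P_k$ has diameter $k$, so there are no new modules for $n>k$. Hence all modules are regular if $k=\infty$, if $k$ is odd, if $n>k$, or if $k\neq4$ and $\la$ is not resonant.

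\begin{proposition}\label{twist}
Let $W=W_\nu^{(n)}$ and $W'=W_{\nu'}^{(n)}$ be regular of dimension at least $2$.

(a) If $\nu$ and $\nu'$ are twins, then $W'\cong W\otimes\chi$ for some character $\chi$.

(b) If $W'\cong W\otimes\chi$, then either $\nu=\nu'$ and $\chi=1$, or $\nu$ and $\nu'$ are twins.

(c) If $W'\cong W^*\otimes\chi$, then $\dim W=2$.

(d) The action of $AB_n$ on $W$ is primitive.
\end{proposition}

\begin{proof}
If $W$ is new, we write $\nu$ as in \eqref{side}, so that $i,j\geq1$, and we put
$$p=x_\om(\la),\qquad L_m=Q^{1-m-x_{\be_2}(\la)}T_m.$$
By \eqref{JM}, $L_m$ acts on a path by $Q^{p+r-1}$ if its $m$-th step is the $r$-th occurrence of $\be_1$, and by $Q^{r-1}$ if it is the $r$-th occurrence of $\be_2$. If $p=1$, then $L_1=Q$ is a scalar. Otherwise $L_1$ has the two eigenvalues $Q^p$ and $1$, and $Q^p\neq\pm1$ by regularity. Primed letters refer to $W'$.

(a) By Lemma \ref{geo}(a), the paths of both modules are labeled by the same words in two letters. Suppose that $t'$ comes from $t$ by changing the steps $m$ and $m+1$ from $[\be_1,\be_2]$ to $[\be_2,\be_1]$. The coefficient of $v_{t'}$ in $\sigma_mv_t$ is nonzero, by Proposition \ref{simple}. Every path comes from the standard one by such moves, which add boxes to a Young diagram. Two sequences of moves with the same result differ by interchanges of consecutive moves with $|m-m'|\geq2$, and then $\sigma_m$ and $\sigma_{m'}$ commute. So we can scale the basis to make all these coefficients 1. In a two-dimensional block, the other entries of $\sigma_m$ are determined by $\tr\,\sigma_m=Q-1$, $\tr(\sigma_mL_m)=0$ and $\det\sigma_m=-Q$. In a one-dimensional block, $\sigma_m$ is $Q$ if the two letters agree and $-1$ if not. Hence $L_1$ and the $\sigma_m$ have the same matrices on $W$ and $W'$.

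(b) Lemma \ref{ratios}(b) gives $\chi(\sigma_1)=1$, so both modules are inner or both are new. If they are inner, the restriction of $W$ to $AB_2$ is a sum of blocks, one of which is inner. Then $\chi=1$ by Lemma \ref{innertwist}, and $\nu=\nu'$ by Theorem \ref{surj}.

If they are new, the eigenvalues of $\tau$ give $p'\equiv\pm p$, so $\om=\om'$ by Lemma \ref{arith}(c). As $Q^p\neq-1$, the underlying linear map $W\to W'$ carries $L_1$ to $L_1'$, and hence each $L_m$ to $L_m'$. The sum of the $L_m$ is the scalar $(Q^{p+i}+Q^j-Q^p-1)/(Q-1)$. So the pairs $Q^{p+i},Q^j$ and $Q^{p+i'},Q^{j'}$ have the same sum. They also have the same product, so $j\equiv j'$ or $p+i\equiv j'$. The latter is impossible, because $2(p+i-j')=x_\om(\nu)+x_\om(\nu')$ lies strictly between $0$ and $2\ell$. As $n\leq k$, we get $j=j'$ and $i=i'$. If the sides are equal, then $\nu=\nu'$ and $\chi=1$. Otherwise they are opposite, and $\nu,\nu'$ are twins.

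(c) Suppose that $\dim W\geq3$. By Lemma \ref{ratios}(b), $\sigma_1$ has the same two eigenvalues on $W$ and $W'$, with the multiplicities interchanged. Lemmas \ref{table} and \ref{spec}(c) exclude this for inner modules. So both modules are new and $\chi(\sigma_1)=-Q$. The paths of $W$ and $W'$ are then matched so that all quotients $L_{m+1}/L_m$ are inverted.

Some path of $W$ begins with two equal steps. This is clear if $i\geq2$, and if $i=1$, the step $\be_1$ takes at least three different positions. So $L_2'/L_1'=Q^{-1}$ on a path of $W'$, which forces $p'=1$. Then $\tau$ is a scalar on both modules, so $p=1$ and $j\leq i$. Now $\dim W\geq3$ implies $i\geq3$. The standard path of $W$ is thus matched with a path on which $L_2'/L_1'=L_3'/L_2'=Q^{-1}$. Its first three steps must alternate. But then $L_3'/L_1'=Q\neq Q^{-2}$.

(d) Suppose that $AB_n$ permutes the summands of $W=X_1\oplus\dots\oplus X_r$ transitively, with $r\geq2$. If some $\sigma_m$ had a cycle of length $r'\geq2$, then $S(W)$ would contain a coset of the $r'$-th roots of unity. This contradicts Lemma \ref{ratios}(a). So the $\sigma_m$ fix all summands, and $\tau$ permutes them cyclically. Let $\zeta$ be a primitive $r$-th root of unity. Multiplication by $\zeta^s$ on $\tau^sX_1$ gives an isomorphism $W\cong W\otimes\chi$ with $\chi\neq1$, contrary to (b).
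\end{proof}

\subsection{Density}
Let $G_n$ be the Zariski closure of the image of $AB_n$ in $\prod_\nu GL(W_\nu^{(n)})$. Its Lie algebra $\g_n$ is reductive, by Theorem \ref{surj}. We call $W_\nu^{(n)}$ {\it full} if the image of $\g_n$ in $\End(W_\nu^{(n)})$ contains $\ssl(W_\nu^{(n)})$. The next lemma is a version of the Goursat-Kolchin-Ribet argument, see \cite[Section 1.8]{Ka}.

\begin{lemma}\label{goursat}
Assume that for given $\la$ and $n$ all regular modules are full. Let $W=W_\nu^{(n)}$ be regular with $\dim W\geq2$. Then $\g_n$ has an ideal $\s_\nu$ which maps isomorphically onto $\ssl(W)$, and which acts as zero on $W_{\nu'}^{(n)}$ unless $\nu'$ is $\nu$ or its twin.
\end{lemma}

\begin{proof}
Exactly one simple ideal $\s_\nu$ of $\g_n$ acts nontrivially on $W$. It is therefore normalized by $G_n$. Suppose that it acts nontrivially on $W'=W_{\nu'}^{(n)}$. We obtain an $AB_n$-equivariant embedding of Lie algebras $\ssl(W)\to\End(W')$.

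If $W'$ is regular, the image is $\ssl(W')$. Such an isomorphism is induced by a linear isomorphism from $W$ or $W^*$ to $W'$. Equivariance gives $W'\cong W\otimes\chi$ or $W'\cong W^*\otimes\chi$. In dimension two, $W^*$ is a twist of $W$. So the claim follows from Proposition \ref{twist}(b),(c).

Suppose that $W'$ is not regular. By the embedding, each quotient of two eigenvalues of a braid on $W$ is also such a quotient on $W'$. As $S(W')$ consists of $Q$ and one more number, Lemma \ref{ratios}(a) gives $S(W)=S(W')$. In case (E2) this contradicts the regularity of $W$. In case (E1) it shows that $W$ is new. Since $a(\la)\geq2$, the element $\tau$ has two eigenvalues on $W$, with quotient $Q^p\neq\pm1$. On $W'$ its quotients are $\pm1$, a contradiction.
\end{proof}

We identify the modules of twins by Proposition \ref{twist}(a).

\begin{theorem}\label{main}
Let $2\leq k\leq\infty$, $\la\in P_k$ and $n\geq2$. For every regular module $W_\nu^{(n)}$, the group $G_n$ contains $SL(W_\nu^{(n)})$, acting in the same way on the module of the twin of $\nu$, if there is one, and trivially on all other modules. If all modules are regular, in particular if $q$ is not a root of unity, if $k$ is odd or if $n>k$, then
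$$[G_n,G_n]=\prod_\nu SL(W_\nu^{(n)}),$$
with only one factor for each pair of twins.
\end{theorem}

\begin{proof}
A commutator has determinant 1 on each module and acts in the same way on twins. So the second statement follows from the first. By Lemma \ref{goursat} it suffices to show that every regular $W=W_\nu^{(n)}$ with $\dim W\geq2$ is full. By Lemma \ref{rankone} and Proposition \ref{twist}(c),(d), this holds once the image of $\g_n$ in $\End(W)$ contains a nilpotent element of rank one. We use induction on $n$, for all $\la$ at once.

Let $n=2$. We apply Proposition \ref{criterion} with $g=\sigma$. If $\dim W=2$, the quotient of the eigenvalues is $-Q$, $-Q^4$, $Q^3$ or $Q^7$, by Lemma \ref{table}. The orders of $-Q$ and $Q^3$ are at least $\ell/3\geq6$. The quotient $Q^7$ occurs only for even $k$, where its order is a multiple of 6. The order of $-Q^4$ is infinite or a multiple of 3, and it is 3 only for $k=4$, which is excluded by (E2). So the projective order exceeds 5, and the proposition applies.

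If $\dim W\geq3$, at least two of $-Q$, $-Q^4$, $Q^7$ are quotients of eigenvalues. Any two of them generate the group $\langle-1,Q\rangle$. So the projective order of $\sigma$ is at least 24 if $k\geq3$. It is 18 if $k=2$, and then $\dim W\leq4$. For $k\geq3$ we take $s\in S(W)\cap\{-Q^{-3},Q^{-6}\}$, and for $k=2$ we take $s=Q$. The hypotheses hold by Section \ref{AB2} and Lemmas \ref{table} and \ref{ratios}(a).

Now let $n\geq3$. Call $\mu\in N(\nu)$ {\it good} if $W_\mu^{(n-1)}$ is regular of dimension at least 2. A twin of $\mu$ has distance $2(n-1)>2$ from $\mu$, so it is not in $N(\nu)$. For good $\mu$ the algebra $\s_\mu\subset\g_{n-1}\subset\g_n$ therefore acts on a single summand of \eqref{res}, and it contains the desired element. We look for a good $\mu$.

{\it Case 1:} $W$ is new. We use the notation of Proposition \ref{twist}. By Lemma \ref{geo}(a), a new module with $i,j\geq1$ has dimension at least 2 unless $p=i=1$. If $j\geq2$, then $p+i>j\geq2$, and $\nu-\be_2$ is good. If $j=1$, then $\nu-\be_1$ is good unless $p=1$ and $i=2$.

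{\it Case 2:} $W$ is inner, and $n\geq4$ or $a(\la)\geq1$. By Lemmas \ref{table} and \ref{spec}(c), any $\mu\to\nu$ with a loop and with $\|\mu-\la\|\leq n-2$ has $|S(W_\mu^{(n-1)})|\geq3$, so it is good. If $\|\nu-\la\|\geq2$, we take the vertex before $\nu$ on the standard path. Otherwise we take $\mu=\la$ if $a(\la)\geq1$, and any $\mu\to\nu$ with a loop if $n\geq4$.

{\it Case 3:} $W$ is inner, $n=3$, $a(\la)=0$ and $\la\neq0$. If $\la+\al\to\nu$, then $\la+\al$ is good, by Lemma \ref{table}. As $a(\nu-\la)\geq0$, the only other possibilities are $\nu=\la+2\be$ with $\be\in\{(1,0),(1,-1)\}$, and $\nu=\la\pm\La_2$. In the first case $\mu=\la+\be+\al$ is in $N(\nu)$. It is good, because its block is new of dimension 2 and $\la$ is not resonant. In the second case $k\neq4$, since $W$ is regular. The middle vertex of the standard path gives a block of type I, so it is good.

{\it Remaining cases:} We have $n=3$, and either $\la=0$, or $W$ is new with $p=1$ and $(i,j)=(2,1)$. All paths then have the same vertex $\de=t(1)$, and $a(\de)=1$. So $T_2$ and $\sigma_2$ act on $W$ as on the block $W(\de,\nu)$. This block is regular, since $\de$ is not resonant and $\sigma$ has the same eigenvalues as on $W$. By the case $n=2$, the module $W$ is full.
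\end{proof}

For $k<\infty$ and $q=e^{\pi i/\ell}$ the category is unitary, see \cite{We}. In particular, $AB_n$ preserves a positive definite Hermitian form on each $W_\nu^{(n)}$.

\begin{corollary}\label{unitary}
Let $2\leq k<\infty$ and $q=e^{\pi i/\ell}$.

(a) For every $\la\in P_k$ and $n>k$, the image of $AB_n$ in $\prod_\nu PU(W_\nu^{(n)})$ is dense in the usual topology.

(b) The image of $B_n$ in $\prod_\nu PU(\Hom(V_\nu,V^{\otimes n}))$ is dense if and only if $(k,n)\neq(4,3)$.
\end{corollary}

\begin{proof}
A closed subgroup of a compact connected Lie group which is Zariski dense in the complexification has the same Lie algebra, so it is the whole group. For $n>k$ all modules are regular and there are no twins, which proves (a). For $\la=0$ the element $\tau$ is a scalar, and there are no twins, as twins lie in opposite cones. The only module which is not regular is $W^{(3)}_{\La_2}$ for $k=4$. It has dimension 2, and $\sigma_1^3$ is a scalar on it. Its projective image is finite, because the quotient of $B_3$ by the relation $\sigma_1^3=1$ has order 24.
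\end{proof}

\subsection{General discussion}
We close with some comments on the scope of these results.

(a) Theorem \ref{finite} is needed only at roots of unity, since otherwise $\sigma$ has infinite projective order. The groups in Theorem \ref{main} are connected, so they also lie in the closure of every subgroup of finite index in $AB_n$. In particular, every such subgroup, for instance the pure affine braid group, acts irreducibly on each regular module.

(b) Neither exception in Definition \ref{regular} can be dropped. For (E2) this is shown by Corollary \ref{unitary}(b). In case (E1) with $n=2$, both $T$ and $\sigma T$ have projective order 2, so the projective image is dihedral. We have not determined the closure on the other modules of types (E1) and (E2). There are finitely many of them at each level.

(c) Level 1 gives the Fibonacci category, whose braid representations are treated in \cite{FLW}. We have not treated the fusion categories for which the order of $q^2$ is prime to 3. Their alcove has a different shape, and the arguments modulo 3 in Proposition \ref{simple} and Lemma \ref{innertwist} do not apply to them.

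\begin{thebibliography}{MW3}

\bibitem[AP]{AP} H. H. Andersen and J. Paradowski, Fusion categories arising from semisimple Lie algebras, Comm. Math. Phys. 169 (1995), 563--588.

\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, Atlas of Finite Groups, Oxford University Press, 1985.

\bibitem[Bl]{Bl} H. F. Blichfeldt, Finite Collineation Groups, University of Chicago Press, 1917.

\bibitem[Br]{Br} R. Brauer, \"Uber endliche lineare Gruppen von Primzahlgrad, Math. Ann. 169 (1967), 73--96.

\bibitem[Fe]{Fe} W. Feit, The current situation in the theory of finite simple groups, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, 55--93.

\bibitem[FLW]{FLW} M. Freedman, M. Larsen and Z. Wang, The two-eigenvalue problem and density of Jones representation of braid groups, Comm. Math. Phys. 228 (2002), 177--199.

\bibitem[Ka]{Ka} N. Katz, Exponential Sums and Differential Equations, Annals of Mathematics Studies 124, Princeton University Press, 1990.

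\bibitem[Ku]{Ku} G. Kuperberg, Denseness and Zariski denseness of Jones braid representations, Geom. Topol. 15 (2011), 11--39.

\bibitem[Li]{Li} J. H. Lindsey II, Finite linear groups of degree six, Canad. J. Math. 23 (1971), 771--790.

\bibitem[LRW]{LRW} M. Larsen, E. Rowell and Z. Wang, The $N$-eigenvalue problem and two applications, arXiv:math/0506025.

\bibitem[LZ]{LZ} G. I. Lehrer and R. B. Zhang, Strongly multiplicity free modules for Lie algebras and quantum groups, J. Algebra 306 (2006), 138--174.

\bibitem[Ma]{Ma} I. Marin, Braids inside the Birman-Wenzl-Murakami algebra, arXiv:0911.2188.

\bibitem[Ms]{Ms} S. Morrison, The braid group surjects onto $G_2$ tensor space, arXiv:0907.0256.

\bibitem[MW1]{MW1} L. Martirosyan and H. Wenzl, Affine $G_2$ centralizer algebras, arXiv:1609.08440.

\bibitem[MW2]{MW2} L. Martirosyan and H. Wenzl, Braid rigidity for path algebras, arXiv:2001.11440.

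\bibitem[MW3]{MW3} L. Martirosyan and H. Wenzl, Reconstruction of tensor categories of type $G_2$, arXiv:2510.09922.

\bibitem[Ro]{Ro} E. Rowell, Braid representations from quantum groups of exceptional Lie type, arXiv:1004.4133.

\bibitem[RT]{RT} E. Rowell and I. Tuba, Finite linear quotients of $B_3$ of low dimension, J. Knot Theory Ramifications 19 (2010), 587--600.

\bibitem[Sa]{Sa} S. Sawin, Quantum groups at roots of unity and modularity, J. Knot Theory Ramifications 15 (2006), 1245--1277.

\bibitem[Wa]{Wa} D. B. Wales, Finite linear groups of degree seven I, Canad. J. Math. 21 (1969), 1042--1056; II, Pacific J. Math. 34 (1970), 207--235.

\bibitem[We]{We} H. Wenzl, $C^*$ tensor categories from quantum groups, J. Amer. Math. Soc. 11 (1998), 261--282.

\end{thebibliography}

\end{document}
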